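\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The complex cut polytope of order $4$]{The complex cut polytope of order $4$:\\ an exact description}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which $4\times4$ correlation matrices are convex combinations of matrices $zz^\ast$ with $z$ unimodular. The answer is a single inequality, comparing Haagerup's triple products with Brahmagupta's formula for the area of a cyclic quadrilateral. It holds exactly when the $3\times3$ corner of the matrix can be dilated to a positive semidefinite $6\times6$ matrix of a prescribed shape. This proves the conjecture of Sinjorgo, Sotirov and Anjos that the second semidefinite lifting of the complex cut polytope is exact in order $4$. It also shows that every factorizable Schur channel on the $4\times4$ matrices is mixed unitary.
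\end{abstract}

\maketitle

{\bf 2020 Mathematics Subject Classification.} Primary 90C22, secondary 05B20, 46L10, 81P47.

{\bf Keywords and phrases.} {\it Correlation matrices, complex cut polytope, dilation, mixed unitary channels}

\section{Introduction}

A correlation matrix is a positive semidefinite complex matrix with unit diagonal. We write $\Theta_n$ for the set of those of order $n$, and $\T$ for the unit circle. The correlation matrices of rank one are the matrices $zz^\ast$ with $z\in\T^n$. Their convex hull
\[\CC_n:=\mathrm{conv}\{zz^\ast:z\in\T^n\}\]
is called the complex cut polytope, although it has infinitely many extreme points; it is also denoted by $\mathrm{CUT}^n_\infty$. Optimizing a linear function over $\CC_n$ means optimizing a Hermitian form in $n$ unimodular variables, as one does in angular synchronization and signal detection \cite{SSA}. In quantum information theory each $X\in\Theta_n$ defines the Schur channel $\rho\mapsto X\circ\rho$, and this channel is a mixture of unitary conjugations precisely when $X\in\CC_n$ \cite{BCD,LS}. In both settings the basic problem is to recognize the members of $\CC_n$.

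For $n\leq3$ one has $\CC_n=\Theta_n$. This fails for $n=4$, because $\Theta_4$ has extreme points of rank two \cite{CV,LT}; these give counterexamples to the quantum analogue of Birkhoff's theorem \cite{LS}. For matrices of rank two, membership in $\CC_4$ depends on whether four points of the Bloch sphere are coplanar \cite{HS}. To our knowledge no explicit criterion was available for arbitrary rank. Jarre, Lieder, Liu and Lu \cite{JLLL} approximated $\CC_4$ from outside by a second semidefinite lifting. Sinjorgo, Sotirov and Anjos \cite{SSA} reduced that lifting to one constraint of size $6\times6$, and conjectured on numerical evidence that it describes $\CC_4$ exactly.

Between $\CC_n$ and $\Theta_n$ lies the set $\GG_n$ of matrices $[\tau(u_j^\ast u_i)]_{i,j}$, where $u_1,\dots,u_n$ are unitaries in a unital $C^\ast$-algebra with a tracial state $\tau$. Commuting unitaries give $\CC_n$. Dykema and Juschenko \cite{DJ} studied these sets in connection with Connes' embedding problem, and Haagerup and Musat \cite{HM} showed that $\GG_n$ corresponds to the factorizable Schur channels. It is known that $\GG_4\neq\Theta_4$ and that $\CC_n\neq\GG_n$ for $n\geq6$ \cite{DJ,HM}. For large $n$ some members of $\GG_n$ cannot be realized in any finite-dimensional algebra \cite{MR}.

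Our problem is related to Sz\"oll\H{o}si's work on complex Hadamard matrices of order $6$ \cite{Sz}, which has since been developed into a full classification \cite{CT}. Sharpening an observation of Haagerup \cite{Ha}, he decides whether two unimodular columns can be appended to three given rows by a condition on the triple product of their inner products. He then dilates a $3\times3$ corner to a $6\times6$ matrix, and finds the missing entries among the unimodular roots of one polynomial. We prove an analogue of his triple product condition for four rows and arbitrarily many weighted columns.

The main result is as follows. For $X=[x_{ij}]\in\Theta_4$, let $s_i$ be the nonnegative square root of the principal minor obtained by deleting row and column $i$, and put
\begin{equation}\label{J}
J:=\Im\left(x_{23}x_{34}x_{42}-x_{13}x_{34}x_{41}+x_{12}x_{24}x_{41}-x_{12}x_{23}x_{31}\right).
\end{equation}
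We prove that $X\in\CC_4$ if and only if
\begin{equation}\label{BR}
4J^2\leq\prod_{i=1}^4\left(s_1+s_2+s_3+s_4-2s_i\right).
\end{equation}
By Brahmagupta's formula, this says that $|J|$ is at most twice the area of the cyclic quadrilateral with sides $s_1,s_2,s_3,s_4$. The proof also establishes the conjecture of \cite{SSA} and the equality $\GG_4=\CC_4$. It is constructive and uses no computer calculation.

Section 2 introduces the dilation and shows that it exists exactly when \eqref{BR} holds. Section 3 lists the steps that turn a dilation into unimodular vectors. Section 4 justifies these steps and concludes with the main result, Theorem \ref{main}, and its consequences.

\section{Preliminary results}

We begin with the idea of the proof. Inner products are linear in the first variable. We write $X\in\Theta_4$ as the Gram matrix $x_{ij}=\ip{e_i}{e_j}$ of unit vectors $e_1,\dots,e_4$ spanning a space $H$, so that $\dim H=\rank X$. If $X\in\CC_4$, then the $e_i$ can be realized as unimodular functions $z_i$ on a probability space. Multiplication by $z_4\overline z_3$ is then a unitary operator which sends $e_3$ to $e_4$ and has the same expectation in each $e_i$. The following definition records this operator on the corner spanned by $e_1,e_2,e_3$.

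\begin{definition}
Let $X$ be a Hermitian $4\times4$ matrix with unit diagonal and upper left $3\times3$ corner $E$. A dilation of $X$ is a positive semidefinite matrix
\begin{equation}\label{DIL}
Y=\left[\begin{array}{cc}E&B\\B^\ast&E\end{array}\right],\qquad
B=\left[\begin{array}{ccc}x_{43}&\ast&\ast\\ \ast&x_{43}&\ast\\ x_{41}&x_{42}&x_{43}\end{array}\right],
\end{equation}
where the four entries marked $\ast$ are arbitrary.
\end{definition}

The rows and columns $4,5,6,3$ of $Y$, in this order, form $X$. Hence the matrices having a dilation form a compact convex subset of $\Theta_4$. For $z\in\T^4$ the matrix $zz^\ast$ has the dilation $m(z)m(z)^\ast$, where
\begin{equation}\label{MON}
m(z):=\left(z_1z_4,\ z_2z_4,\ z_3z_4,\ z_1z_3,\ z_2z_3,\ z_3^2\right)^T.
\end{equation}
Thus \eqref{DIL} is the moment matrix of six monomials. Up to relabelling and a common unimodular factor, it is the lifting considered in \cite{SSA}. Our task is to recover unimodular vectors from an arbitrary dilation.

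We first recall a standard fact \cite{CV,LT}.

\begin{lemma}\label{three}
Let $X\in\Theta_n$ have rank $r$.
\begin{enumerate}[(a)]
\item If $r^2>n$, then there is a Hermitian matrix $N\neq0$ with zero diagonal whose range lies in the range of $X$. For every such $N$ one has $X\pm\varepsilon N\in\Theta_n$ when $\varepsilon>0$ is small.
\item If $n=3$, then $X$ is a convex combination of $r$ matrices $zz^\ast$ with $z\in\T^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Hermitian matrices with range inside that of $X$ form a real space of dimension $r^2$, and a zero diagonal imposes $n$ conditions. Since $X$ is positive definite on its range, (a) follows. Consequently the extreme points of $\Theta_3$ have rank one. For (b), take a term $zz^\ast$ occurring in a decomposition of $X$, and subtract from $X$ the largest multiple of it that leaves a positive semidefinite matrix. The remainder is a multiple of a correlation matrix and has rank $r-1$, so induction applies.
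\end{proof}

In particular, if two of the vectors $e_1,\dots,e_4$ are parallel, then $X$ is a convex combination of $\rank X$ matrices $zz^\ast$ with $z\in\T^4$.

\begin{definition}
The Haagerup products of $X$ are the numbers $h_{ijk}:=x_{ij}x_{jk}x_{ki}$.
\end{definition}

With this notation $J=\Im(h_{234}-h_{134}+h_{124}-h_{123})$, and the principal minor on the indices $i,j,k$ equals
\begin{equation}\label{MIN}
1-|x_{ij}|^2-|x_{jk}|^2-|x_{ki}|^2+2\Re h_{ijk}.
\end{equation}
The number $\Im h_{ijk}$ is alternating in $i,j,k$. A simultaneous permutation of the rows and columns of $X$ therefore permutes the $s_i$ and changes at most the sign of $J$. So \eqref{BR} does not depend on the labelling.

\begin{rem}
The criterion of \cite{Sz} is built on the identity $\Sigma\overline\Delta\Psi=4-|\Sigma|^2-|\Delta|^2-|\Psi|^2$, where $\Sigma,\Delta,\Psi$ are the inner products of three partial rows. Put $x_{21}=-\Sigma/2$, $x_{31}=-\Delta/2$ and $x_{32}=-\Psi/2$. The real part of the identity then says that the minor \eqref{MIN} vanishes. Its imaginary part is Haagerup's condition $\Im h_{123}=0$. With more columns neither quantity need vanish, and \eqref{BR} is the relation between them that survives.
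\end{rem}

\begin{lemma}\label{trace}
Every $X\in\GG_4$ has a dilation.
\end{lemma}
\begin{proof}
Let $x_{ij}=\tau(u_j^\ast u_i)$ and $w=u_4u_3^\ast$. Take the Gram matrix of $wu_1,wu_2,wu_3,u_1,u_2,u_3$ for the form $\ip{a}{b}=\tau(b^\ast a)$. Both diagonal blocks equal $E$, and $wu_3=u_4$ gives the last row of $B$. Since $\tau$ is a trace, $\ip{wu_i}{u_i}=\tau(w)=x_{43}$ for each $i$.
\end{proof}

It is convenient to regard a dilation as an operator. Put
\[L:=\spn(e_1,e_2,e_3),\qquad L':=\spn(e_1,e_2,e_4).\]
We call a linear contraction $K\colon L\to L'$ \emph{admissible} if
\begin{equation}\label{ADM}
Ke_3=e_4,\qquad \ip{Ke_i}{e_i}=x_{43}\quad(i=1,2,3).
\end{equation}

\begin{lemma}\label{contr}
A matrix $X\in\Theta_4$ has a dilation if and only if an admissible contraction exists.
\end{lemma}
\begin{proof}
Write a dilation as the Gram matrix of vectors $f_1,f_2,f_3,e_1,e_2,e_3$. The vectors $e_1,e_2,e_3,f_3$ have Gram matrix $X$, so we may identify $f_3$ with $e_4$. The rule $e_i\mapsto f_i$ defines an isometry on $L$. Following it by the orthogonal projection onto $L'$ gives an admissible contraction.

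Conversely, let $K$ be admissible, and take the Gram matrix of $Ke_1,Ke_2,Ke_3,e_1,e_2,e_3$. Its upper left block is at most $E$ in the positive semidefinite order. Replacing that block by $E$ gives a dilation.
\end{proof}

We can now eliminate the unknown entries of \eqref{DIL}.

\begin{theorem}\label{crit}
Let $X\in\Theta_4$.
\begin{enumerate}[(a)]
\item $X$ has a dilation if and only if \eqref{BR} holds.
\item If equality holds in \eqref{BR} and $s_3s_4>0$, then every admissible contraction is a unitary map of $L$ onto $L'$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $i=1,2$ put
\[a_i:=e_i-x_{i3}e_3,\qquad b_i:=e_i-x_{i4}e_4,\qquad c_i:=x_{43}-x_{4i}x_{i3}.\]
The space $W=\spn(a_1,a_2)$ is the orthogonal complement of $e_3$ in $L$, and $W'=\spn(b_1,b_2)$ is that of $e_4$ in $L'$. A contraction with $Ke_3=e_4$ satisfies $K^\ast e_4=e_3$, so it maps $W$ into $W'$. Admissible contractions therefore correspond to contractions $K_0\colon W\to W'$ with
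\begin{equation}\label{TWO}
\ip{K_0a_1}{b_1}=c_1,\qquad\ip{K_0a_2}{b_2}=c_2.
\end{equation}

For $\lambda\in\mathbb C^2$ define $M\colon W'\to W$ by $Mv=\lambda_1\ip{v}{b_1}a_1+\lambda_2\ip{v}{b_2}a_2$. Let $\sigma_1\geq\sigma_2\geq0$ be its singular values, padded with zeros if necessary. We have $\tr(K_0M)=\sum_i\lambda_i\ip{K_0a_i}{b_i}$, and the maximum of $|\tr(K_0M)|$ over all contractions is $\sigma_1+\sigma_2$. The possible pairs of left hand sides in \eqref{TWO} form a compact convex set. By the separation theorem, \eqref{TWO} is solvable if and only if
\begin{equation}\label{DUAL}
|\lambda_1c_1+\lambda_2c_2|\leq\sigma_1+\sigma_2\qquad\text{for all }\lambda\in\mathbb C^2.
\end{equation}

The Gram determinants of $a_1,a_2$ and of $b_1,b_2$ are $s_4^2$ and $s_3^2$, by the Schur complement formula. Hence
\[\sigma_1^2+\sigma_2^2=\sum_{i,j=1}^2\lambda_i\overline\lambda_j\ip{a_i}{a_j}\ip{b_j}{b_i},\qquad\sigma_1\sigma_2=|\lambda_1\lambda_2|\,s_3s_4.\]
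Expanding and comparing with \eqref{MIN} gives
\begin{equation}\label{DIAG}
\|a_1\|^2\|b_1\|^2-|c_1|^2=s_2^2,\qquad\|a_2\|^2\|b_2\|^2-|c_2|^2=s_1^2.
\end{equation}
In the mixed term the products of four entries cancel, and only Haagerup products remain:
\begin{align*}
\kappa&:=\ip{a_1}{a_2}\ip{b_2}{b_1}-c_1\overline c_2\\
&=(x_{12}-x_{13}x_{32})(x_{21}-x_{24}x_{41})-(x_{43}-x_{41}x_{13})(x_{34}-x_{24}x_{32})\\
&=|x_{12}|^2-|x_{34}|^2-h_{124}-\overline h_{123}+\overline h_{234}+h_{134}.
\end{align*}
By \eqref{J} and \eqref{MIN} this says that
\begin{equation}\label{KAP}
\kappa=\tfrac12\left(s_1^2+s_2^2-s_3^2-s_4^2\right)-\mathbf iJ.
\end{equation}
For every $\rho\in[0,1]$ we thus have
\begin{multline}\label{RHO}
\sigma_1^2+\sigma_2^2+2\rho\sigma_1\sigma_2-|\lambda_1c_1+\lambda_2c_2|^2\\
=s_2^2|\lambda_1|^2+s_1^2|\lambda_2|^2+2\Re\left(\kappa\lambda_1\overline\lambda_2\right)+2\rho s_3s_4|\lambda_1\lambda_2|.
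\end{multline}
Minimizing first over the arguments of $\lambda_1,\lambda_2$, we see that \eqref{RHO} is nonnegative for all $\lambda$ if and only if
\begin{equation}\label{PTO}
|\kappa|\leq s_1s_2+\rho s_3s_4.
\end{equation}
For $\rho=1$ the nonnegativity of \eqref{RHO} is condition \eqref{DUAL}. On the other hand,
\[4(s_1s_2+s_3s_4)^2-\left(s_1^2+s_2^2-s_3^2-s_4^2\right)^2=\prod_{i=1}^4(s_1+s_2+s_3+s_4-2s_i).\]
By \eqref{KAP}, inequality \eqref{PTO} with $\rho=1$ is therefore equivalent to \eqref{BR}, and the cases of equality correspond. Together with Lemma \ref{contr} this proves (a).

Under the assumptions of (b), both $W$ and $W'$ have dimension two. Let $K_0$ be a contraction satisfying \eqref{TWO}, and let $\rho$ be its smaller singular value. Von Neumann's trace inequality gives
\[|\lambda_1c_1+\lambda_2c_2|^2=|\tr(K_0M)|^2\leq(\sigma_1+\rho\sigma_2)^2\leq\sigma_1^2+\sigma_2^2+2\rho\sigma_1\sigma_2\]
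for all $\lambda$. So \eqref{PTO} holds with this $\rho$. Since $|\kappa|=s_1s_2+s_3s_4$ and $s_3s_4>0$, we get $\rho=1$. Hence $K_0$, and with it $K$, is unitary.
\end{proof}

The last ingredient explains how a unitary operator produces unimodular vectors. Let $U$ be a unitary operator on $H$ satisfying \eqref{ADM}, and let $P_t$ be its spectral projection for the eigenvalue $t$. We call $t$ \emph{balanced} if $\|P_te_1\|=\|P_te_2\|=\|P_te_3\|$.

\begin{lemma}\label{bal}
Suppose that all but at most three of the distinct eigenvalues of $U$ are balanced. Then all are balanced, and $X$ is a convex combination of $\rank X$ matrices $zz^\ast$ with $z\in\T^4$.
\end{lemma}
\begin{proof}
Fix $i,j\in\{1,2,3\}$ and put $\delta_t=\|P_te_i\|^2-\|P_te_j\|^2$. The $e_i$ are unit vectors, so \eqref{ADM} gives
\[\sum_t\delta_t\,t^k=0\qquad(k=-1,0,1).\]
At most three of the $\delta_t$ are nonzero. By the nonvanishing of the Vandermonde determinant, all of them are zero.

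Now $X$ is the sum over $t$ of the Gram matrices of $P_te_1,\dots,P_te_4$. Since $P_te_4=tP_te_3$, each of these is a positive multiple of a correlation matrix whose last two vectors are parallel. Its rank is $\dim P_tH$, because the $e_i$ span $H$. Apply Lemma \ref{three}(b) to each summand and add.
\end{proof}

\section{The decomposition: An overview}

The following procedure writes any correlation matrix satisfying \eqref{BR} as a mixture of matrices $zz^\ast$. We state it here and verify it in the next section.

\begin{construction}\label{alg}
Let $X\in\Theta_4$ satisfy \eqref{BR}.\normalfont
\begin{enumerate}[\#1: ]
\item Write $X$ as a convex combination of correlation matrices for which \eqref{BR} is an equality, and treat each of them separately.
\item If two of the vectors $e_i$ are parallel, apply Lemma \ref{three}(b) and stop. Otherwise relabel so that $s_3s_4>0$ whenever $\rank X\geq3$, and take an admissible contraction $K$. It is a unitary map of $L$ onto $L'$.
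\item If $\rank X\leq3$, put $U=K$. If $\rank X=4$, extend $K$ to a unitary $U$ on $H$ which has a repeated eigenvalue or a balanced one. A balanced eigenvalue is found among the unimodular roots of a polynomial of degree at most four.
\item Diagonalize $U$ and read off the unimodular vectors from Lemma \ref{bal}.
\end{enumerate}
\end{construction}

The main difficulty lies in step \#3. The unitary extensions of $K$ depend on a single phase, whereas a balanced eigenvalue has to satisfy two real equations. We shall see that one of the two holds identically.

\section{The decomposition: The details}

\noindent STEP \#1: Let $\mathcal P$ be the set of matrices in $\Theta_4$ satisfying \eqref{BR}. It is compact and convex by Theorem \ref{crit}(a). If $X\in\mathcal P$ has rank at most two, then all the $s_i$ vanish, and so \eqref{BR} is an equality.

Suppose that \eqref{BR} is strict for $X$. Then $\rank X\geq3$, and we may choose $N$ as in Lemma \ref{three}(a). Both sides of \eqref{BR} are continuous on $\Theta_4$, so the line $X+\mathbb RN$ meets $\mathcal P$ in a segment with $X$ in its interior. Let $X'$ be an endpoint of this segment. Its range lies in that of $X$. If $X'$ had the same rank as $X$ and satisfied \eqref{BR} strictly, then the segment would continue beyond $X'$. Hence $X'$ either gives equality in \eqref{BR} or has smaller rank than $X$. Induction on the rank completes this step.

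In the remaining steps equality holds in \eqref{BR}.

\smallskip
\noindent STEP \#2: Assume that no two of the $e_i$ are parallel. Theorem \ref{crit}(a) and Lemma \ref{contr} provide an admissible contraction for every labelling of the vectors.

If $\rank X=2$, then $L=L'=H$. In the notation of Theorem \ref{crit}, the spaces $W$ and $W'$ are the lines spanned by $a_1$ and $b_1$. Since $s_2=0$, formulas \eqref{TWO} and \eqref{DIAG} give $|\ip{K_0a_1}{b_1}|=\|a_1\|\|b_1\|$. So $K$ is unitary.

If $\rank X\geq3$, then some $s_i$ is positive. It cannot be the only one, since the right hand side of \eqref{BR} would then be $-s_i^4<0$. We can therefore relabel so that $s_3s_4>0$, and $K$ is unitary by Theorem \ref{crit}(b).

\smallskip
\noindent STEP \#3: If $\rank X\leq3$, then $L=L'=H$, and $U=K$ has at most three eigenvalues.

Let $\rank X=4$, so that $e_1,\dots,e_4$ is a basis of $H$ and $\dim L=3$. We use extensions of $K$ with a prescribed eigenvalue, a device familiar from quadrature on the unit circle \cite{JNT}. For $t\in\T$ put
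\[Z_t:=\left\{\zeta\in H:\ip{Kv}{\zeta}=t\ip{v}{\zeta}\text{ for all }v\in L\right\}.\]
This subspace is defined by three conditions, so it is nonzero. It contains the $t$-eigenspace of every unitary extension of $K$. Conversely, the rule
\[v+\zeta\mapsto Kv+t\zeta\qquad(v\in L,\ \zeta\in Z_t)\]
preserves inner products, and hence is a well-defined isometry on $L+Z_t$. Extend it to a unitary operator $U_t$ on $H$. Then $U_t$ extends $K$, and its $t$-eigenspace is $Z_t$.

CASE 1: $\dim Z_t\geq2$ for some $t\in\T$. Then $U=U_t$ has at most three distinct eigenvalues.

CASE 2: $\dim Z_t=1$ for all $t\in\T$. Since $K$ maps into $L'$, we can write
\begin{equation}\label{KEY}
Ke_i=v_{i1}e_1+v_{i2}e_2+\alpha_ie_4\qquad(i=1,2),
\end{equation}
with no term in $e_3$. Put $V=[v_{ij}]$ and $\alpha=(\alpha_1,\alpha_2)^T$. In the coordinates $z_i=\ip{e_i}{\zeta}$ the equations of $Z_t$ are
\[z_4=tz_3,\qquad(tI_2-V)\binom{z_1}{z_2}=tz_3\,\alpha.\]
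Define polynomials $D$, $l_1$, $l_2$ by
\[D(t):=\det(tI_2-V),\qquad\binom{l_1(t)}{l_2(t)}:=\adj(tI_2-V)\,\alpha.\]
Then $l_1$ and $l_2$ have degree at most one, and
\[z(t):=\bigl(t\,l_1(t),\ t\,l_2(t),\ D(t),\ tD(t)\bigr)\]
solves the equations of $Z_t$. Its first three coordinates are, up to sign, the maximal minors of the $2\times3$ matrix $[\,tI_2-V\mid-t\alpha\,]$. That matrix has rank two, because $\dim Z_t=1$. So $z(t)\neq0$ for all $t\in\T$, and $z(t)$ spans the solution space.

Fix any unitary extension $U'$ of $K$. It has four simple eigenvalues $t_1,\dots,t_4$. The coordinates of its unit eigenvectors are nonzero multiples of the $z(t_k)$. Hence there are numbers $m_k>0$ such that
\[\ip{f(U')e_i}{e_i}=\sum_{k=1}^4m_k\,f(t_k)\,|z_i(t_k)|^2\]
for every function $f$ on $\T$. By \eqref{ADM}, the left hand side is independent of $i\in\{1,2,3\}$ whenever $f$ is a linear combination of $1$, $t$ and $\overline t$. We use this twice.

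First, the real function
\[q(t):=|z_1(t)|^2-|z_2(t)|^2=|l_1(t)|^2-|l_2(t)|^2\]
is itself such a combination on $\T$. Taking $f=q$ and subtracting the cases $i=1$ and $i=2$ gives
\[\sum_{k=1}^4m_k\,q(t_k)^2=0.\]
So $q$ has four zeros on $\T$. As $tq(t)$ is a polynomial of degree at most two, $q$ vanishes identically.

Secondly, put
\[p(t):=|z_1(t)|^2-|z_3(t)|^2=|l_1(t)|^2-|D(t)|^2,\]
so that $t^2p(t)$ is a polynomial of degree at most four. Taking $f=1$ gives $\sum_km_kp(t_k)=0$. Since $p$ is real and continuous on $\T$, it has a zero $t_0\in\T$.

We now have $|z_1(t_0)|=|z_2(t_0)|=|z_3(t_0)|$. Thus $t_0$ is a balanced eigenvalue of $U=U_{t_0}$, and $U$ has only three other eigenvalues.

\smallskip
\noindent STEP \#4: In each case $U$ satisfies \eqref{ADM} and the hypothesis of Lemma \ref{bal}. Hence every $X\in\Theta_4$ for which \eqref{BR} is an equality is a convex combination of $\rank X$ matrices $zz^\ast$ with $z\in\T^4$.

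\bigskip
Construction \ref{alg} is now justified, and we can state the main result.

\begin{theorem}\label{main}
For $X\in\Theta_4$ the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ belongs to the complex cut polytope $\CC_4$;
\item $X$ belongs to $\GG_4$;
\item $X$ has a dilation \eqref{DIL};
\item $X$ satisfies the inequality \eqref{BR}.
\end{enumerate}
If these conditions hold, then $X$ is a convex combination of at most $\rank X+1\leq5$ matrices $zz^\ast$ with $z\in\T^4$.
\end{theorem}
\begin{proof}
Taking unimodular functions on a finite probability space shows that (a) implies (b). Lemma \ref{trace} shows that (b) implies (c), and Theorem \ref{crit} that (c) is equivalent to (d). Steps \#1--\#4 show that (d) implies (a).

We prove the last statement by induction on the rank. If \eqref{BR} is an equality, then $\rank X$ terms suffice by step \#4. Otherwise choose a term $zz^\ast$ occurring in a decomposition of $X$, and use $N=X-zz^\ast$ in step \#1. Then $X$ is a convex combination of $zz^\ast$ and an endpoint $X'$. Either $X'$ gives equality in \eqref{BR}, or it has smaller rank than $X$. In both cases $X'$ needs at most $\rank X$ terms.
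\end{proof}

The equivalence of (a) and (c) is the conjecture of \cite{SSA}. It follows that every moment relaxation containing the monomials \eqref{MON} is exact for $\CC_4$, in particular the full relaxation of order two. The dual statement is a theorem of Fej\'er--Riesz type.

\begin{corollary}
A Hermitian form $z^\ast Qz$ is nonnegative on $\T^4$ if and only if it agrees on $\T^4$ with $\sum_{k=1}^6|g_k(z)|^2$, where each $g_k$ is a linear combination of the six monomials in \eqref{MON}.
\end{corollary}
\begin{proof}
Sufficiency is clear. Suppose that the form is nonnegative, and let $\mathcal A$ be the affine space of Hermitian matrices $Y$ of the shape \eqref{DIL}. By Theorem \ref{main}, the affine function $Y\mapsto\tr(QX)$ is nonnegative on the positive semidefinite members of $\mathcal A$. Among these is the positive definite matrix $I_6$. Semidefinite duality therefore gives a positive semidefinite matrix $G$ and a constant $c\geq0$ with $\tr(QX)=\tr(GY)+c$ on $\mathcal A$. Since $\tr Y=6$, we may absorb $c$ into $G$. Now substitute $Y=m(z)m(z)^\ast$ and diagonalize $G$.
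\end{proof}

Haagerup and Musat \cite{HM} proved that the Schur channel $\rho\mapsto X\circ\rho$ is factorizable if and only if $X$ is the Gram matrix of unitaries in a von Neumann algebra with a faithful normal tracial state. Combining this with Theorem \ref{main} gives the following.

\begin{corollary}
For $X\in\Theta_4$, the Schur channel $\rho\mapsto X\circ\rho$ is factorizable if and only if it is mixed unitary, and this happens if and only if \eqref{BR} holds. In that case it is a mixture of at most five unitary conjugations.
\end{corollary}

As an example, take $X=I_4+\mathbf irS$ with $r\geq0$ and
\[S=\left[\begin{array}{rrrr}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{array}\right].\]
Since $S^2=-3I_4$, this is a correlation matrix exactly when $r\leq1/\sqrt3$. Here $s_i^2=1-3r^2$ and $|J|=4r^3$. So \eqref{BR} becomes $2r^3\leq1-3r^2$, that is, $r\leq1/2$. At $r=1/2$ equality holds, and $X$ is the average of $zz^\ast$ over the four vectors
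\[(1,-\mathbf i,-\mathbf i,-\mathbf i),\quad(1,-\mathbf i,-1,1),\quad(1,1,-\mathbf i,-1),\quad(1,-1,1,-\mathbf i).\]

\begin{rem}
Principal submatrices of a member of $\GG_n$ belong to $\GG_4$ when they have order $4$. Hence \eqref{BR}, applied to each set of four indices, gives explicit necessary conditions for membership in $\CC_n$ and in $\GG_n$ in every order.
\end{rem}

\begin{rem}
The sufficiency proof uses $n=4$ in two places. The trace norm in \eqref{DUAL} has a closed form because $M$ has rank at most two. The function $q$ has degree one because the matrix $V$ in \eqref{KEY} has order two. Neither fact carries over to order $5$, and we make no claim about that case.
\end{rem}

We now know that $\CC_n=\GG_n$ for $n\leq4$, while the two sets differ for $n\geq6$ \cite{DJ,HM}. One order remains.

\begin{problem}
Decide whether $\CC_5=\GG_5$, and whether $\CC_5$ has an exact semidefinite lifting.
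\end{problem}

\end{document}
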